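\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{exam}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cn}{\mathcal N}
\newcommand{\va}{{\vec a}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lD}{\lambda_1^D}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\IIm}{Im}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\divv}{div}

\title{The exact range of the diamagnetic inequality for the Dirichlet-to-Neumann operator}
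\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a second order elliptic operator with real bounded measurable coefficients, not necessarily symmetric, on a bounded Lipschitz domain in $\R^d$, $d\ge2$. We show that its Dirichlet-to-Neumann semigroup dominates all the corresponding magnetic semigroups if and only if the principal Dirichlet eigenvalue is strictly positive. In this range no accretivity is needed, the magnetic potential may be merely square integrable or of Aharonov--Bohm type, and the inequality is strict almost everywhere unless the potential is a pure gauge. Outside this range the inequality fails at every prescribed time for arbitrarily weak smooth fields, and the norms of the magnetic semigroups have no common bound.
\end{abstract}

\section{Introduction}

For Schr\"odinger operators the diamagnetic inequality
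\[
|e^{-t((\nabla-i\va)^*(\nabla-i\va)+a_0)}f|\le e^{-t(-\Delta+a_0)}|f|
\]
holds for every bounded real potential $a_0$. The sign of $a_0$ plays no role, because adding a constant to $a_0$ multiplies both sides by the same factor. The Dirichlet-to-Neumann operator has no such invariance. The purpose of this paper is to determine exactly when its semigroup satisfies the diamagnetic inequality.

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set with Lipschitz boundary $\Gamma$, and let
\[
Au=-\divv(C\nabla u)+b\cdot\nabla u-\divv(c\,u)+a_0u
\]
be uniformly elliptic with real bounded measurable coefficients. Replacing $\nabla$ by $\nabla-i\va$, where $\va$ is a real vector field, leads to the magnetic Dirichlet-to-Neumann operator $\cn(\va)$ on $L_2(\Gamma)$. Write $S_\va(t)=e^{-t\cn(\va)}$, and omit $\va$ if it is zero. Ter Elst and Ouhabaz (\cite{EO} Theorem~6.1) proved that
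\begin{equation}\label{DI}
|S_\va(t)\varphi|\le S(t)|\varphi|\quad\mbox{for all }\varphi\in L_2(\Gamma)
\end{equation}
and all $t>0$, provided that $\va$ is bounded and the form of $A$ is accretive on $W^{1,2}(\Omega)$ and elliptic with respect to the trace map.

Let $A^D$ be the realization of $A$ with Dirichlet boundary conditions and let $\lD=\min\RRe\sigma(A^D)$ be its principal eigenvalue. We prove the following (Theorems~\ref{main} and~\ref{strict}, Propositions~\ref{strong} and~\ref{weak}).
\begin{itemize}
\item If $\lD>0$, then \eqref{DI} holds for all $t>0$ and all $\va$ which are locally square integrable outside a closed set of $(d-1)$-dimensional measure zero. For $\varphi\neq0$ the inequality is strict almost everywhere, unless $\va$ is a pure gauge.
\item If $\lD\le0$, then for every $\omega\in\R$ there is an $\va\in C_c^\infty(\Omega,\R^d)$ such that $\|S_\va(t)\|\ge e^{\omega t}$ for all $t>0$. So \eqref{DI} cannot be restored by putting any other bounded operator in the place of $S(t)$.
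\item If $\lD<0$ and $0\notin\sigma(A^D)$, so that $S$ is defined, then for every $t>0$ there is an $\va\in C_c^\infty(\Omega,\R^d)$ such that \eqref{DI} fails for $\eps\va$ whenever $\eps>0$ is small.
\end{itemize}
As an illustration take $A=-\Delta+b\cdot\nabla-\lambda$ with constant $b$, and let $\lambda_1(\Omega)$ be the first eigenvalue of the Dirichlet Laplacian. The hypotheses of \cite{EO} force $\lambda\le0$, whereas the exact range is $\lambda<\lambda_1(\Omega)+|b|^2/4$.

The case $\va=0$ of \eqref{DI} is the positivity of $S$. For $-\Delta-\lambda$ with $\lambda<\lambda_1(\Omega)$ this is due to Arendt and Mazzeo \cite{AM}. Abreu and Capelato \cite{AC} allowed divergence free first order terms under a smallness condition. In \cite{EO} positivity is obtained for symmetric forms which are accretive on $W^{1,2}_0(\Omega)$, and it is left open whether symmetry is needed. It is not, since accretivity on $W^{1,2}_0(\Omega)$ and $0\notin\sigma(A^D)$ imply $\lD>0$. We settle the abstract version of that question in Section~\ref{Sinv}. On the other hand, Daners \cite{Dan} showed that $S$ can be positive although $\lD<0$. Hence the necessity of $\lD>0$ does not follow from positivity considerations, and a positive Dirichlet-to-Neumann semigroup need not be diamagnetic.

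For the Laplacian with smooth data, equality of the lowest magnetic and non-magnetic Steklov eigenvalues is characterized in \cite{CGHP} Theorem~2.1, following work of Shigekawa and Helffer on Schr\"odinger operators. Theorem~\ref{strict} is a pointwise form of this result. Steklov eigenvalues with Aharonov--Bohm potentials are studied in \cite{CPS}.

The sufficiency of $\lD>0$ is derived from a Kato inequality, as in \cite{HSU} and \cite{Sim}. We move this inequality from $\Omega$ to $\Gamma$ by testing it with solutions of the \emph{adjoint} equation, and this needs only the maximum principle. The necessity rests on two mechanisms. The first is the familiar averaging effect by which a rapidly oscillating magnetic potential acts as a positive electric one. The second is that a field placed on the nodal set of an eigenfunction can lower the eigenvalue. On graphs this instability was found by Berkolaiko \cite{Ber}; see also Colin de Verdi\`ere \cite{CdV}. We need it for non-symmetric operators with measurable coefficients, where neither regularity of nodal sets nor unique continuation is available.

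\section{Background material}\label{Sback}

Throughout, $\Omega$ is as in the introduction, $C\in L_\infty(\Omega,\R^{d\times d})$, $b,c\in L_\infty(\Omega,\R^d)$ and $a_0\in L_\infty(\Omega,\R)$. We assume that there is a $\mu>0$ with $C\xi\cdot\xi\ge\mu|\xi|^2$ a.e.\ for all $\xi\in\R^d$. The dot product is bilinear, $\sgn z=z/|z|$ with $\sgn0=0$, and $(\cdot,\cdot)_\Omega$, $(\cdot,\cdot)_\Gamma$ are the $L_2$ inner products. We set $V=W^{1,2}(\Omega)$ and $V_0=W^{1,2}_0(\Omega)$, with antiduals $V^*$ and $V_0^*$. The letter $M$ denotes constants which may vary.

\paragraph{Magnetic potentials.}
Let $\va\colon\Omega\to\R^d$ be measurable. Let $\Sigma$ be the closed set of all $x\in\overline\Omega$ such that $\int_{\Omega\cap B(x,r)}|\va|^2=\infty$ for all $r>0$. We call $\va$ {\bf admissible} if $\mathcal H^{d-1}(\Sigma)=0$. This covers all of $L_2(\Omega,\R^d)$, and also Aharonov--Bohm potentials. Put $Du=\nabla u-i\va u$, in the sense of distributions on $\Omega\setminus\Sigma$, and
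\[
V(\va)=\{u\in L_2(\Omega):Du\in L_2(\Omega)^d\}.
\]
This is a Hilbert space with the graph norm. Almost every line parallel to a coordinate axis misses $\Sigma$, so $W^{1,2}(\Omega\setminus\Sigma)=V$. If $\va$ is bounded, then $V(\va)=V$.

Let $u\in V(\va)$. Then $\zeta u\in W^{1,1}(\Omega)$ for all $\zeta\in C_c^\infty(\R^d\setminus\Sigma)$. Hence $\Tr u$ is defined a.e.\ on $\Gamma$, and taking traces commutes with Lipschitz functions. By the chain rule,
\[
|u|\in V,\qquad\nabla|u|=\RRe(\overline{\sgn u}\,Du),\qquad\Tr|u|=|\Tr u|.
\]
A bounded sequence in $V(\va)$ has a subsequence which converges a.e., and it is bounded in $L_p(\Omega)$ for some $p>2$. So $V(\va)$ embeds compactly into $L_2(\Omega)$. The trace inequality for $|u|$ gives $\|\Tr u\|_{L_2(\Gamma)}^2\le M\|u\|_{V(\va)}\|u\|_{L_2(\Omega)}$, so $\Tr\colon V(\va)\to L_2(\Gamma)$ is compact too. Its range is dense, since $V(\va)$ contains the restrictions of $C_c^\infty(\R^d\setminus\Sigma)$. Its kernel is denoted by $V_0(\va)$.

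\paragraph{The Dirichlet-to-Neumann operator.}
On $V(\va)$ define
\[
\fa_\va(u,v)=\int_\Omega CDu\cdot\overline{Dv}+(b\cdot Du)\,\overline v+u\,c\cdot\overline{Dv}+a_0\,u\,\overline v .
\]
This form is continuous, and there is an $\omega_0>0$, independent of $\va$, such that
\begin{equation}\label{gard}
\RRe\fa_\va(u,u)+\omega_0\|u\|_{L_2(\Omega)}^2\ge\tfrac\mu2\|u\|_{V(\va)}^2 .
\end{equation}
A function $u\in V(\va)$ is {\bf $\va$-harmonic} if $\fa_\va(u,v)=0$ for all $v\in V_0(\va)$. We call $\va$ {\bf non-resonant} if $0$ is the only $\va$-harmonic element of $V_0(\va)$. For $\va=0$ this means $0\notin\sigma(A^D)$.

Let $\va$ be non-resonant. By the Fredholm alternative each $\varphi\in\Tr V(\va)$ is the trace of a unique $\va$-harmonic function $\gamma_\va\varphi$. Define
\[
\fb_\va(\varphi,\Tr v)=\fa_\va(\gamma_\va\varphi,v)\qquad(v\in V(\va)).
\]
The trace is injective on $\va$-harmonic functions, so Ehrling's lemma gives $\|u\|_{L_2(\Omega)}\le\delta\|u\|_{V(\va)}+M_\delta\|\Tr u\|_{L_2(\Gamma)}$ for these functions and all $\delta>0$. Hence $\fb_\va$ is continuous and quasi-coercive on $\Tr V(\va)$, equipped with the quotient norm. The associated m-sectorial operator is $\cn(\va)$. It has compact resolvent, and $\cn(\va)\varphi=\psi$ if and only if there is a $u\in V(\va)$ with $\Tr u=\varphi$ and
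\begin{equation}\label{graph}
\fa_\va(u,v)=(\psi,\Tr v)_\Gamma\quad\mbox{for all }v\in V(\va).
\end{equation}
For bounded $\va$ this is the operator of \cite{EO}.

If $\va=0$ we write $\fa,\fb,\gamma,\cn$ and speak of harmonic functions. A function $v\in V$ is {\bf $*$-harmonic} if $\fa(z,v)=0$ for all $z\in V_0$. If $0\notin\sigma(A^D)$, there is also a $*$-harmonic lifting $\gamma_*$ on $H^{1/2}(\Gamma)=\Tr V$. Since $u-\gamma\Tr u\in V_0$, it satisfies
\begin{equation}\label{adj}
\fb(\Tr u,\chi)=\fa(u,\gamma_*\chi)\quad\mbox{for \emph{all} }u\in V\mbox{ and }\chi\in H^{1/2}(\Gamma).
\end{equation}
A real $u\in V$ is {\bf subharmonic} if $\fa(u,z)\le0$ for all $0\le z\in C_c^\infty(\Omega)$, and hence for all $0\le z\in V_0$. The adjoint form is of the same type as $\fa$, so each statement about $\fa$ has an adjoint version.

\paragraph{Local estimates.}
We use the following facts from \cite{GT}, Theorems 8.17, 8.18 and 8.22. Let $B_r\subset\Omega$ denote concentric balls. Weak solutions of $Au=0$ are continuous, and a solution in $B_R$ satisfies $\sup_{B_{R/2}}|u|\le M_R\|u\|_{L_2(B_R)}$. There is a $\delta_0>0$, independent of $r$, such that each non-negative supersolution in $B_{4r}$ satisfies the weak Harnack inequality
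\begin{equation}\label{WH}
u\ge\frac{\delta_0}{|B_r|}\int_{B_r}u\quad\mbox{a.e.\ on }B_r .
\end{equation}
In particular, a non-negative solution on a connected open set is either zero or strictly positive.

\paragraph{Principal eigenvalues.}
An operator $T$ on an $L_2$-space is {\bf positivity improving} if $Tf>0$ a.e.\ whenever $0\le f\ne0$. A positive irreducible holomorphic semigroup is positivity improving at each time $t>0$ (\cite{Ouh} Theorem~2.9). If $T$ is compact and positivity improving, then by the theorems of Krein--Rutman and de Pagter its spectral radius is non-zero and is a simple eigenvalue of $T$ and of $T^*$, with eigenfunctions which are strictly positive a.e.\ (\cite{MN} Chapter~4). If moreover $T=e^{-tB}$ with $B$ real and m-sectorial, then simplicity shows that these are eigenfunctions of $B$ and $B^*$ for the real eigenvalue $\min\RRe\sigma(B)$.

This applies to $A^D$, and to the Robin operator associated with $\fa(u,v)+\beta(\Tr u,\Tr v)_\Gamma$ on $V$, where $\beta\ge0$. See \cite{Ouh} Chapter~4 and \cite{AEG}. We denote the principal Robin eigenvalue by $\lambda_1^\beta$.

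\section{Invariance of closed convex sets}\label{Sinv}

The use of adjoint liftings is easiest to see in the abstract setting, where it answers the question raised before Proposition~3.4 of \cite{EO}. Later sections do not depend on this one.

Let $X$ and $H$ be Hilbert spaces, let $j\colon X\to H$ be bounded with dense range, and let $\ft$ be a continuous sesquilinear form on $X$. Put
\[
X_\ft=\{u\in X:\ft(u,\cdot)=0\mbox{ on }\ker j\},\qquad X_{\ft^*}=\{v\in X:\ft(\cdot,v)=0\mbox{ on }\ker j\}.
\]
As in \cite{EO}, assume that $X=X_\ft\oplus\ker j$, that $\ft+\omega(j\cdot,j\cdot)_H$ is coercive on $X_\ft$ for some $\omega\in\R$, and that $\RRe\ft(k,k)\ge0$ for all $k\in\ker j$. Then $\ft_c(ju,jv)=\ft(u,v)$, for $u\in X_\ft$ and $v\in X$, defines a closed sectorial form in $H$. Let $T$ be its semigroup, and let $P$ be the projection onto a non-empty closed convex set $\mathcal K\subset H$. By Ouhabaz's criterion (see \cite{EO} Theorem~3.1), $T$ leaves $\mathcal K$ invariant if and only if $P\varphi\in j(X)$ and $\RRe\ft_c(P\varphi,\varphi-P\varphi)\ge0$ for all $\varphi\in j(X)$.

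\begin{prop}\label{inv}
Suppose that $X=X_{\ft^*}+\ker j$. Then $T$ leaves $\mathcal K$ invariant if and only if for each $u\in X$ there is a $w\in X$ with $jw=Pju$ and $\RRe\ft(w,u-w)\ge0$.
\end{prop}

\begin{proof}
For the necessity choose $w\in X_\ft$. Conversely, let $\varphi\in j(X)$. Then $P\varphi\in j(X)$. Choose $x\in X_\ft$ and $y\in X_{\ft^*}$ with $jx=P\varphi$ and $jy=\varphi-P\varphi$, and apply the hypothesis to $u=x+y$. Then $w=x+k$ with $k\in\ker j$, and
\[
0\le\RRe\ft(x+k,y-k)=\RRe\ft(x,y)-\RRe\ft(k,k)\le\RRe\ft_c(P\varphi,\varphi-P\varphi).\qedhere
\]
\end{proof}

The condition $X=X_{\ft^*}+\ker j$ is automatic if $\ft$ is symmetric, or if the Fredholm alternative holds on $\ker j$. In general it cannot be omitted.

\begin{exam}
Let $X=\C\times\ell_2$, $H=\C$, $j(x,y)=x$ and
\[
\ft((x,y),(x',y'))=x\,\overline{x'}+\sum_{n\ge1}n^{-1}y_n\big(\overline{x'}+i\,\overline{y_n'}\big).
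\]
Then $X_\ft=\C\times\{0\}$, the standing assumptions hold, and $T(t)=e^{-t}$. So $\mathcal K=\{1\}$ is not invariant. For $u=(x,y)$ and $w=(1,z)$ one has
\[
\RRe\ft(w,u-w)=\RRe\Big(\overline x-1+\sum_{n\ge1}n^{-1}z_n(\overline x-1+i\,\overline{y_n})\Big).
\]
If $x=1$, this vanishes for $z=0$. If $x\ne1$, then $\overline x-1+i\,\overline{y_n}\ne0$ for some $n$, so it is positive for a suitable $z$.
\end{exam}

\section{Kato's inequality and positivity}

We begin with a truncation argument, which will be applied to moduli, to positive parts and to restrictions to nodal domains.

\begin{lemma}\label{trunc}
Let $0\le r\in V$.
\begin{enumerate}
\item[\rm(a)] If $0\le w\in V\cap L_\infty(\Omega)$ and $w_\eps=wr/(r+\eps)$, then $\fa(r,w)\le\liminf_{\eps\downarrow0}\fa(r,w_\eps)$.
\item[\rm(b)] If $f$ is subharmonic and $r=f$ a.e.\ on $\{r>0\}$, then $r$ is subharmonic.
\end{enumerate}
\end{lemma}

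\begin{proof}
Let $I$ be the integrand of $\fa(r,w)$. It vanishes a.e.\ on $\{r=0\}$, and
\[
\fa(r,w_\eps)=\int_\Omega\frac r{r+\eps}\,I+\int_\Omega\frac{\eps\,w}{(r+\eps)^2}\,C\nabla r\cdot\nabla r+\int_\Omega\frac{\eps\,r}{(r+\eps)^2}\,w\,c\cdot\nabla r .
\]
The second term is non-negative. By dominated convergence the first tends to $\fa(r,w)$ and the third to $0$. This proves (a). For (b) let $0\le w\in C_c^\infty(\Omega)$. Both $w_\eps$ and $\nabla w_\eps$ vanish a.e.\ on $\{r=0\}$, and $\nabla r=\nabla f$ a.e.\ on $\{r>0\}$. Hence $\fa(r,w_\eps)=\fa(f,w_\eps)\le0$, and (a) applies.
\end{proof}

\begin{prop}\label{kato}
Let $\va$ be admissible, $u\in V(\va)$ and $\xi=\IIm(\overline{\sgn u}\,Du)$.
\begin{enumerate}
\item[\rm(a)] If $u$ is $\va$-harmonic, then $|u|$ is subharmonic.
\item[\rm(b)] If $u$ satisfies \eqref{graph} with $\psi\in L_2(\Gamma)$, and $\varphi=\Tr u$, then for all $0\le w\in V$
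\[
\fa(|u|,w)+\mu\int_{\{u\ne0\}}\frac{|\xi|^2}{|u|}\,w\le\big(\RRe(\psi\,\overline{\sgn\varphi}),\Tr w\big)_\Gamma .
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $0\le w\in V\cap L_\infty(\Omega)$. Put $r=|u|$ and $g=w/(r+\eps)$, so that $gr=w_\eps$. Since $Du=0$ a.e.\ on $\{u=0\}$, one has $Du=(\nabla r+i\xi)\sgn u$. The product rule in $W^{1,1}_{\rm loc}(\Omega\setminus\Sigma)$ gives $D(gu)=(\nabla w_\eps+ig\xi)\sgn u$. So $gu\in V(\va)$ and, the coefficients being real,
\[
\RRe\fa_\va(u,gu)=\fa(r,w_\eps)+\int_\Omega g\,C\xi\cdot\xi .
\]
Moreover $\Tr(gu)=\varphi\,(|\varphi|+\eps)^{-1}\Tr w$, where $\varphi=\Tr u$. In (a) take $w\in C_c^\infty(\Omega)$, so that the left hand side vanishes. In (b) the left hand side equals $\RRe(\psi,\Tr(gu))_\Gamma$. Now let $\eps\downarrow0$ and use Lemma~\ref{trunc}(a) and monotone convergence. An unbounded $w$ in (b) is approximated by $w\wedge n$.
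\end{proof}

The link between the maximum principle and the principal eigenvalue is classical; see \cite{BNV}. We include a proof of the version which we need.

\begin{lemma}\label{mp}
\begin{enumerate}
\item[\rm(a)] Suppose $\lD>0$. If $u$ is subharmonic and $\Tr u\le0$, then $u\le0$. In particular, $\gamma$ and $\gamma_*$ are positive.
\item[\rm(b)] If there is a harmonic $u\ge0$ with $\Tr u\ne0$, then $\lD>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi,\Phi_*\in V_0$ be the principal eigenfunctions of $A^D$ and its adjoint. They are continuous and strictly positive in $\Omega$.

(a) The function $u^+\in V_0$ is subharmonic by Lemma~\ref{trunc}(b). So $\lD(u^+,\Phi_*)_\Omega=\fa(u^+,\Phi_*)\le0$, and $u^+=0$.

(b) Suppose $\lD\le0$ and set $\fa'=\fa-\lD(\cdot,\cdot)_\Omega$. Choose $\delta>0$ such that $r=(\Phi-\delta u)^+\in V_0$ is non-zero. The function $\Phi-\delta u$ is subharmonic for $\fa'$, hence so is $r$. Thus $-\fa'(r,\cdot)$ is a positive functional on $V_0$, and it vanishes at $\Phi_*$. Every test function is dominated by a multiple of $\Phi_*$, so this functional is zero. By \eqref{WH} it follows that $r>0$ in $\Omega$. Then $0\le\delta u\le\Phi$, which forces $\Tr u=0$.
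\end{proof}

The next lemma uses Moser's logarithmic test function.

\begin{lemma}\label{log}
Let $\beta\ge0$ and $0\le u\in V$ with $u\ne0$. Suppose that $\fa(u,z)+\beta(\Tr u,\Tr z)_\Gamma\ge0$ for all $0\le z\in V$. Then $\Tr u>0$ a.e.\ on $\Gamma$. Consequently $\lambda_1^\beta<\lD$ for all $\beta\ge0$.
\end{lemma}

\begin{proof}
Let $\eps\in(0,1)$ and $y_\eps=\log(u+\eps)$. The choice $z=1/(u+\eps)$ gives
\[
\mu\int_\Omega|\nabla y_\eps|^2\le\int_\Omega(|b|+|c|)\,|\nabla y_\eps|+\int_\Omega|a_0|+\beta\,\mathcal H^{d-1}(\Gamma).
\]
So $\nabla y_\eps$ is bounded in $L_2$. Also $y_\eps$ is uniformly bounded on a set $\{1/n\le u\le n\}$ of positive measure. By the Poincar\'e inequality $y_\eps$ is bounded in $V$. Therefore $\log(\Tr u+\eps)$ is bounded in $L_2(\Gamma)$, and $\Tr u>0$ a.e. For the last assertion apply this and Lemma~\ref{mp}(b) to the principal Robin eigenfunction, with $a_0$ replaced by $a_0-\lambda_1^\beta$.
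\end{proof}

\section{The diamagnetic inequality}

The main result of the paper is as follows. It requires nothing of $\Omega$ and the coefficients beyond the standing assumptions of Section~\ref{Sback}.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\lD>0$.
\item[\rm(ii)] Every admissible $\va$ is non-resonant, and $|S_\va(t)\varphi|\le S(t)|\varphi|$ for all $t>0$ and $\varphi\in L_2(\Gamma)$.
\item[\rm(iii)] $0\notin\sigma(A^D)$, and there is a $t>0$ with the following property. For each $\va\in C_c^\infty(\Omega,\R^d)$ there are arbitrarily small $\eps>0$ such that $|S_{\eps\va}(t)\varphi|\le S(t)|\varphi|$ for all $\varphi\in L_2(\Gamma)$.
\item[\rm(iv)] There is a $t>0$ such that $\sup_\va\|S_\va(t)\|<\infty$, where $\va$ runs through the non-resonant elements of $C_c^\infty(\Omega,\R^d)$.
\end{enumerate}
If these conditions hold, then $S(t)$ is positivity improving for all $t>0$.
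\end{thm}

Note that in (iii) the potential $\eps\va$ is non-resonant for small $\eps$, by a Neumann series.

\begin{proof}
Assume (i) and let $\va$ be admissible. If $u\in V_0(\va)$ is $\va$-harmonic, then $|u|\in V_0$ is subharmonic, so $u=0$ by Lemma~\ref{mp}(a). Thus $\va$ is non-resonant.

Let $\beta>0$ be so large that $\fb^\beta=\fb+\beta(\cdot,\cdot)_\Gamma$ and $\fb_\va+\beta(\cdot,\cdot)_\Gamma$ are coercive. Let $f\in L_2(\Gamma)$, $\varphi=(\beta+\cn(\va))^{-1}f$ and $0\le\chi\in H^{1/2}(\Gamma)$. Since $\gamma_*\chi\ge0$, we may apply Proposition~\ref{kato}(b) with $u=\gamma_\va\varphi$, $\psi=f-\beta\varphi$ and $w=\gamma_*\chi$. By \eqref{adj} this gives
\begin{equation}\label{bkato}
\fb^\beta(|\varphi|,\chi)\le(|f|,\chi)_\Gamma .
\end{equation}
First take $\va=0$ and $f\le0$. Then $\varphi$ is real. Adding $\fb^\beta(\varphi,\chi)=(f,\chi)_\Gamma$ to \eqref{bkato} yields $\fb^\beta(\varphi^+,\chi)\le0$, and the choice $\chi=\varphi^+$ shows that $\varphi\le0$. So $(\beta+\cn)^{-1}$ is positive, and so is its adjoint.

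For general $\va$ and $f$ we can therefore choose $\chi=(\beta+\cn^*)^{-1}g$ with $0\le g\in L_2(\Gamma)$. Then \eqref{bkato} reads $(|\varphi|,g)_\Gamma\le((\beta+\cn)^{-1}|f|,g)_\Gamma$. Hence
\[
|(\beta+\cn(\va))^{-1}f|\le(\beta+\cn)^{-1}|f|
\]
for all large $\beta$. Iteration and Euler's formula give (ii).

If $0\le f\ne0$, then Lemma~\ref{log} applies to $u=\gamma(\beta+\cn)^{-1}f$. So $(\beta+\cn)^{-1}$ is positivity improving. Hence $S$ is irreducible, and the last assertion of the theorem follows.

Clearly (ii) implies (iii) and (iv). The implications (iv)$\Rightarrow$(i) and (iii)$\Rightarrow$(i) follow from Propositions~\ref{strong} and~\ref{weak} below, whose proofs use only the part of the theorem established so far.
\end{proof}

We next determine the cases of equality. An admissible $\va$ is a {\bf pure gauge} if there is a $g\in V(\va)$ with $|g|=1$ and $Dg=0$. In that case $u\mapsto gu$ maps $V$ onto $V(\va)$ and $D(gu)=g\nabla u$. Therefore $S_\va(t)(\varphi\Tr g)=(\Tr g)\,S(t)\varphi$, and equality occurs in \eqref{DI} for all functions $\varphi\Tr g$ with $\varphi\ge0$.

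\begin{thm}\label{strict}
Suppose $\lD>0$. Let $\va$ be admissible and not a pure gauge. Then
\[
|S_\va(t)\varphi|<S(t)|\varphi|\quad\mbox{a.e.\ on }\Gamma
\]
for all $t>0$ and all non-zero $\varphi\in L_2(\Gamma)$.
\end{thm}

\begin{proof}
Write $\varphi_\tau=S_\va(\tau)\varphi$ and $\psi_\tau=S(\tau)|\varphi|$. Suppose that $|\varphi_t|=\psi_t$ on a set of positive measure, and fix $\tau\in(0,t)$. Then
\[
0\le S(t-\tau)(\psi_\tau-|\varphi_\tau|)\le\psi_t-|\varphi_t| .
\]
Since $S(t-\tau)$ is positivity improving, $|\varphi_\tau|=\psi_\tau$. The differentiable $L_2(\Gamma)$-valued function $\tau'\mapsto\psi_{\tau'}-\RRe(\varphi_{\tau'}\,\overline{\sgn\varphi_\tau})$ is non-negative and vanishes at $\tau$. So its derivative vanishes there, that is,
\[
\cn\psi_\tau=\RRe\big((\cn(\va)\varphi_\tau)\,\overline{\sgn\varphi_\tau}\big).
\]
Let $u=\gamma_\va\varphi_\tau$ and $h=\gamma\psi_\tau$. Proposition~\ref{kato}(b) now gives
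\[
\mu\int_{\{u\ne0\}}\frac{|\xi|^2}{|u|}\,w\le\fa(h-|u|,w)\quad\mbox{for all }0\le w\in V .
\]
Since $h-|u|\in V_0$, the right hand side vanishes for $w=\gamma_*\one$, which is continuous and strictly positive in $\Omega$. Hence $\xi=0$. Moreover, the positive functional $\fa(h-|u|,\cdot)$ vanishes on test functions, because these are dominated by multiples of $\gamma_*\one$. So $h-|u|$ is a harmonic element of $V_0$, and $|u|=h$. As $\psi_\tau>0$, the function $h$ is continuous and strictly positive in $\Omega$. Then $g=u/h$ satisfies $|g|=1$ and $Dg=ig\,\xi/h=0$. Thus $\va$ is a pure gauge.
\end{proof}

\section{Strong magnetic fields}

In this section we prove the following strong form of (iv)$\Rightarrow$(i). It is not assumed that $A^D$ is invertible.

\begin{prop}\label{strong}
Suppose $\lD\le0$ and let $\omega\in\R$. Then there is a non-resonant $\va\in C_c^\infty(\Omega,\R^d)$ such that $\cn(\va)$ has an eigenvalue with real part less than $-\omega$. In particular, $\|S_\va(t)\|\ge e^{\omega t}$ for all $t>0$.
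\end{prop}

We need some preparation. For bounded $\va$ one has $\fa_\va=\fa+i\,\fp_\va+\fq_\va$, where
\begin{align*}
\fp_\va(u,v)&=\int_\Omega(C\nabla u\cdot\va)\,\overline v-u\,C\va\cdot\nabla\overline v+((c-b)\cdot\va)\,u\,\overline v,\\
\fq_\va(u,v)&=\int_\Omega(C\va\cdot\va)\,u\,\overline v .
\end{align*}
Both forms are real on real functions, and they induce compact operators from $V$ into $V^*$. Dominated convergence gives the following continuity property.
\begin{itemize}
\item[(C)] If $(\va_n)$ and $(\va_n')$ are bounded in $L_\infty$ and $\va_n-\va_n'\to0$ a.e., then $(\fp_{\va_n}-\fp_{\va_n'})(u,\cdot)\to0$ and $(\fq_{\va_n}-\fq_{\va_n'})(u,\cdot)\to0$ in $V^*$ for each $u\in V$.
\end{itemize}
Let $e_2$ be the second coordinate vector and $m=e_2\cdot C^{-1}e_2$. This function is bounded above and below by strictly positive constants. Set
\[
\mathcal W=\{\rho^2m:\rho\in C_c^\infty(\Omega,\R)\}.
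\]
A superscript $W\in\mathcal W$ indicates that $\va=0$ and that $a_0$ is replaced by $a_0+W$.

\begin{lemma}\label{osc}
\begin{enumerate}
\item[\rm(a)] There is a $W\in\mathcal W$ such that $\fa^W$ is coercive on $V$.
\item[\rm(b)] Let $W\in\mathcal W$. There are uniformly bounded $\va_n\in C_c^\infty(\Omega,\R^d)$, supported in a fixed compact subset of $\Omega$, such that $\fp_{\va_n}(u,\cdot)\to0$ and $\fq_{\va_n}(u,\cdot)\to(Wu,\cdot)_\Omega$ in $V^*$ for each $u\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Sobolev and H\"older inequalities there is a compact $K\subset\Omega$ such that $\omega_0\int_{\Omega\setminus K}|u|^2\le\frac\mu4\|u\|_V^2$ for all $u\in V$. Choose $W\ge\omega_0$ on $K$ and use \eqref{gard}.

(b) Write $W=\rho^2m$. Put $F=\sqrt2\,\rho\,e_2$ and $\va_n'=\cos(nx_1)\,C^{-1}F$. Then
\[
\divv(u\,C\va_n')=\cos(nx_1)\divv(uF),\qquad C\va_n'\cdot\va_n'=(1+\cos(2nx_1))\,W .
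\]
An integration by parts shows that $\fp_{\va_n'}(u,v)=(f\cos(nx_1),v)_\Omega$, where $f\in L_2(\Omega)$ does not depend on $n$ or $v$. The functions $f\cos(nx_1)$ and $Wu\cos(2nx_1)$ tend to $0$ weakly in $L_2(\Omega)$, hence in norm in $V^*$. So $\va_n'$ has the required limits. Let $\va_n$ be a mollification of $\va_n'$, with sufficiently small radius, such that $\|\va_n-\va_n'\|_{L_1}\le2^{-n}$, and use (C).
\end{proof}

\begin{lemma}\label{conv}
Let $W$ and $\va_n$ be as in Lemma~\ref{osc}{\rm(b)}, and suppose $0\notin\sigma(A^D+W)$. Then $\va_n$ is non-resonant for large $n$, and $S_{\va_n}(t)\to S^W(t)$ strongly for all $t>0$. Each eigenvalue of $\cn^W$ is a limit of eigenvalues of the operators $\cn(\va_n)$.
\end{lemma}

\begin{proof}
Write $\fa_n=\fa_{\va_n}$ and $\fd_n=\fa_n-\fa^W$. These forms are uniformly bounded on $V$, and $\fd_n(u,\cdot)\to0$ in $V^*$ for each $u\in V$. We claim that
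\begin{equation}\label{apriori}
\|u\|_V\le M\,\|\fa_n(u,\cdot)\|_{V_0^*}\quad\mbox{for all }u\in V_0\mbox{ and all large }n .
\end{equation}
If not, then along a subsequence there are unit vectors $u_n\in V_0$, with weak limit $u$, such that $\fa_n(u_n,\cdot)\to0$ in $V_0^*$. Then $\fa_n(u_n-u,\cdot)\to-\fa^W(u,\cdot)$ in the norm of $V_0^*$, so $\fa_n(u_n-u,u_n-u)\to0$. By \eqref{gard} and Rellich's theorem $u_n\to u$ in $V$. Hence $\|u\|_V=1$ and $\fa^W(u,\cdot)=0$ on $V_0$, a contradiction. This proves \eqref{apriori}, and with it the non-resonance.

Let $\eta\in C_c^\infty(\Omega)$ be equal to $1$ near the supports of $W$ and of all the $\va_n$. Then $\fd_n(u,\cdot)=\fd_n(\eta u,\cdot)$. By Caccioppoli's inequality $\|\eta\,\gamma^W\varphi\|_V\le M\|\gamma^W\varphi\|_{L_2(\Omega)}$, so the map $\varphi\mapsto\eta\,\gamma^W\varphi$ is compact from $H^{1/2}(\Gamma)$ into $V$. Therefore
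\[
\|\fd_n(\gamma^W\varphi,\cdot)\|_{V^*}\le\delta_n\|\varphi\|_{H^{1/2}(\Gamma)}\quad\mbox{with }\delta_n\to0 .
\]
The function $y=\gamma_{\va_n}\varphi-\gamma^W\varphi\in V_0$ satisfies $\fa_n(y,\cdot)=-\fd_n(\gamma^W\varphi,\cdot)$ on $V_0$. So $\|y\|_V\le M\delta_n\|\varphi\|_{H^{1/2}(\Gamma)}$ by \eqref{apriori}. Since
\[
(\fb_{\va_n}-\fb^W)(\varphi,\Tr v)=\fa_n(y,v)+\fd_n(\gamma^W\varphi,v),
\]
we obtain $\fb_{\va_n}\to\fb^W$ in the norm of forms on $H^{1/2}(\Gamma)$. Consequently these forms are uniformly quasi-coercive for large $n$, and $(\beta+\cn(\va_n))^{-1}\to(\beta+\cn^W)^{-1}$ in norm for large $\beta$. The assertions follow from the Trotter--Kato theorem and the stability of non-zero eigenvalues of compact operators.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{strong}]
Fix $\beta>\max(\omega,0)$ and let $W$ be as in Lemma~\ref{osc}(a). For $\tau\in[0,1]$ let $\lambda(\tau)$ be the principal Robin eigenvalue of $\fa^{\tau W}$ with parameter $\beta$. Let $u_\tau$ and $v_\tau$ be the positive eigenfunctions of this Robin operator and of its adjoint. The identity
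\[
(\lambda(\tau)-\lambda(\tau'))\,(u_\tau,v_{\tau'})_\Omega=(\tau-\tau')\,(Wu_\tau,v_{\tau'})_\Omega
\]
shows that $\lambda$ is Lipschitz continuous. By Lemma~\ref{log} one has $\lambda(0)<\lD\le0$, while $\lambda(1)>0$ by coercivity. So $\lambda(\tau)=0$ for some $\tau\in(0,1)$. By Lemma~\ref{log} again, $\Tr u_\tau\ne0$ and the principal eigenvalue of $A^D+\tau W$ is strictly positive. Thus $\cn^{\tau W}$ is defined and $\cn^{\tau W}\Tr u_\tau=-\beta\Tr u_\tau$. Now apply Lemma~\ref{conv} to $\tau W\in\mathcal W$.
\end{proof}

\section{Weak magnetic fields}

It remains to prove (iii)$\Rightarrow$(i). Since $\lD\in\sigma(A^D)$, this is the content of the next proposition.

\begin{prop}\label{weak}
Suppose $\lD<0$ and $0\notin\sigma(A^D)$. Let $t>0$. Then there is an $\va\in C_c^\infty(\Omega,\R^d)$ such that, for every sufficiently small $\eps>0$, the inequality $|S_{\eps\va}(t)\varphi|\le S(t)|\varphi|$ fails for some $\varphi\in L_2(\Gamma)$.
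\end{prop}

The proof uses second order perturbation theory, so it involves a reduced resolvent. Only two properties of the latter matter. A bounded linear map $G\colon V^*\to V$ will be called a {\bf Green operator} if it maps real functionals to real functions and
\begin{equation}\label{green}
\fa(Gf,z)=f(z)\quad\mbox{and}\quad G\,\fa(z,\cdot)=z\qquad\mbox{for all }f\in V^*\mbox{ and }z\in V_0 .
\end{equation}
Such an operator need not be positive. Because $d\ge2$, however, it is positive near the diagonal. In the next two lemmas all functions and functionals are real.

\begin{lemma}\label{diag}
Let $G$ be a Green operator and $x_0\in\Omega$. There is a ball $B_r=B(x_0,r)\subset\Omega$ with the following property. If $\ell\in V_0^*$ is positive, $0\le\chi\in C_c^\infty(B_r)$ and $f\in V^*$ is given by $f(z)=\ell(\chi z)$, then $Gf\ge\ell(\chi)$ a.e.\ on $B_r$.
\end{lemma}

\begin{proof}
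Fix a ball $B=B(x_0,R)\subset\Omega$ so small that $\fa$ is coercive on $W^{1,2}_0(B)$, and let $r\le R/4$. No constant below depends on $r$, $\ell$ or $\chi$. For $g\in V^*$ define $G_Bg,G_B'g\in W^{1,2}_0(B)$ by
\[
\fa(G_Bg,z)=g(z)=\fa(z,G_B'g)\quad\mbox{for all }z\in W^{1,2}_0(B).
\]
Then $G_B'$ is the transpose of $G_B$, and testing with negative parts shows that both operators are positive. Let $G'$ be the transpose of $G$. The second identity in \eqref{green} gives $\fa(z,G'g)=g(z)$ for all $z\in V_0$.

Let $g\in L_2(B)$. Then $(G'-G_B')g$ solves the homogeneous adjoint equation in $B$, so it is bounded by $M\|g\|_{L_2}$ on $B_{R/2}$. Since $\ell$ is positive,
\[
|((G-G_B)f,g)_\Omega|=|\ell(\chi\,(G'-G_B')g)|\le M\,\ell(\chi)\,\|g\|_{L_2}.
\]
Hence $\|(G-G_B)f\|_{L_2(B)}\le M\ell(\chi)$. But $(G-G_B)f$ solves the homogeneous equation in $B$. Therefore
\begin{equation}\label{rem}
|(G-G_B)f|\le M_1\,\ell(\chi)\quad\mbox{on }B_{R/2}.
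\end{equation}

Next let $g_r=|B_r|^{-1}\one_{B_r}$ and $y_r=G_B'g_r$. We apply \eqref{WH} to $G_Bf$ and then its adjoint version to $y_r$. This gives, a.e.\ on $B_r$,
\[
G_Bf\ge\delta_0\,(G_Bf,g_r)_\Omega=\delta_0\,\ell(\chi y_r)\ge\delta_0^2\,\ell(\chi)\,(y_r,g_r)_\Omega .
\]
By coercivity and continuity, $(y_r,g_r)_\Omega=\fa(y_r,y_r)\ge M^{-1}\|g_r\|_{W^{-1,2}(B)}^2$. This tends to infinity as $r\downarrow0$, because $g_r$ converges to the Dirac measure at $x_0$, which is not in $W^{-1,2}(B)$ for $d\ge2$. Choose $r$ such that $\delta_0^2(y_r,g_r)_\Omega\ge M_1+1$ and use \eqref{rem}.
\end{proof}

\begin{lemma}\label{nodal}
Let $G$ be a Green operator. Let $u$ be harmonic and $v$ be $*$-harmonic. Suppose that the open set $U=\{u>0\}\cap\{v>0\}$ is neither empty nor equal to $\Omega$. Then there is an $\va\in C_c^\infty(\Omega,\R^d)$ such that
\[
Q(\va):=\fq_\va(u,v)+\fp_\va\big(G\,\fp_\va(u,\cdot),v\big)<0 .
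\]
\end{lemma}

\begin{proof}
Suppose first that $uv<0$ somewhere. Choose $W\in\mathcal W$ with $(Wu,v)_\Omega<0$. The potentials of Lemma~\ref{osc}(b) satisfy $Q(\va_n)\to(Wu,v)_\Omega$, and we are done.

So assume that $uv\ge0$ in $\Omega$. Then $u=v=0$ on $\Omega\cap\partial U$. Indeed, at a point $x$ of this set both functions are non-negative and at least one vanishes. If $u(x)>0=v(x)$, then $v\ge0$ near $x$, so $v=0$ near $x$ by \eqref{WH}. This contradicts $x\in\partial U$. The other case is the same.

Put $u_1=\one_Uu$ and $v_1=\one_Uv$. These functions are continuous in $\Omega$. For $\delta>0$ the function $\one_U(u-\delta)^+$ coincides near each point of $\Omega$ with either $(u-\delta)^+$ or $0$. Letting $\delta\downarrow0$ we see that $u_1\in V$ and $\nabla u_1=\one_U\nabla u$. The same holds for $v_1$. By Lemma~\ref{trunc}(b) and its adjoint version, the functionals
\[
\ell=-\fa(u_1,\cdot)\quad\mbox{and}\quad\ell_*=-\fa(\cdot,v_1)
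\]
are positive on $V_0$.

Since $\Omega$ is connected, there is an $x_0\in\Omega\cap\partial U$. Let $B_r$ be as in Lemma~\ref{diag}, and let $0\le\chi\in C_c^\infty(B_r)$ be equal to $1$ near $x_0$. Then $\ell(\chi)>0$. For otherwise $u_1$ would be a non-negative solution near $x_0$ which vanishes at $x_0$ but not identically. Similarly $\ell_*(\chi)>0$. Now choose
\[
\va=\one_U\nabla\chi .
\]
By (C) and mollification it suffices to show that $Q(\va)<0$ for this bounded, compactly supported potential.

The product rule gives, for all $y,z\in V$,
\begin{align}
\fp_{\nabla\chi}(y,z)&=\fa(y,\chi z)-\fa(\chi y,z),\label{id1}\\
\fq_{\nabla\chi}(y,z)&=\fa(\chi y,\chi z)-\tfrac12\fa(\chi^2y,z)-\tfrac12\fa(y,\chi^2z).\label{id2}
\end{align}
By locality,
\begin{equation}\label{zero}
\fa(u_1,\chi^2v_1)=\fa(u,\chi^2v_1)=0\quad\mbox{and}\quad\fa(\chi^2u_1,v_1)=\fa(\chi^2u_1,v)=0 .
\end{equation}
So \eqref{id2} gives $\fq_\va(u,v)=\fq_{\nabla\chi}(u_1,v_1)=\fa(\chi u_1,\chi v_1)$. Next, \eqref{id1} gives
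\[
\fp_\va(u,z)=\fp_{\nabla\chi}(u_1,z)=-\ell(\chi z)-\fa(\chi u_1,z)\quad\mbox{for all }z\in V .
\]
Let $w=G\,\fp_\va(u,\cdot)$ and $h=G(\ell(\chi\,\cdot))$. By \eqref{green} and \eqref{zero},
\[
w=-h-\chi u_1\quad\mbox{and}\quad\fa(w,\chi v_1)=\fp_\va(u,\chi v_1)=-\fa(\chi u_1,\chi v_1).
\]
Using \eqref{id1} and \eqref{zero} once more, we find
\[
\fp_\va(w,v)=\fp_{\nabla\chi}(w,v_1)=\fa(w,\chi v_1)-\fa(\chi w,v_1)=-\fa(\chi u_1,\chi v_1)-\ell_*(\chi h).
\]
Finally $h\ge\ell(\chi)$ on $B_r$ by Lemma~\ref{diag}. Hence
\[
Q(\va)=-\ell_*(\chi h)\le-\ell(\chi)\,\ell_*(\chi)<0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{weak}]
Suppose not. Then the property in Theorem~\ref{main}(iii) holds at the time $t$. In particular $S(t)$ is positive.

\smallskip\noindent{\bf Step 1.} \emph{$S(t)$ is positivity improving.}
Suppose that $(S(t)\varphi,\psi)_\Gamma=0$ for some non-zero $\varphi,\psi\ge0$. Fix $\va\in C_c^\infty(\Omega,\R^d)$ and consider the forms $\fa+i\zeta\fp_\va+\zeta^2\fq_\va$ with $\zeta\in\C$. For real $\zeta$ this is $\fa_{\zeta\va}$. By the analytic Fredholm theorem the induced operators from $V_0$ into $V_0^*$ are invertible, with holomorphic inverse, outside a closed discrete set $Z\not\ni0$. For $\zeta\notin Z$ the construction of Section~\ref{Sback} gives closed sectorial forms with the fixed domain $H^{1/2}(\Gamma)$, which depend holomorphically on $\zeta$. So their semigroups $S_\zeta(t)$ are holomorphic in $\zeta$ (\cite{Kat} Theorems VII.4.2 and IX.2.6).

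By the assumed domination, the function $\zeta\mapsto(S_\zeta(t)\varphi,\psi)_\Gamma$ has zeros which accumulate at $0$. It therefore vanishes on the connected set $\C\setminus Z$. Taking $\zeta=1$, we conclude that $(S_\va(t)\varphi,\psi)_\Gamma=0$ for every non-resonant $\va\in C_c^\infty(\Omega,\R^d)$. Let $W$ be as in Lemma~\ref{osc}(a). Lemma~\ref{conv} gives $(S^W(t)\varphi,\psi)_\Gamma=0$. But $\fa^W$ satisfies condition (i) of Theorem~\ref{main}, so $S^W(t)$ is positivity improving. This is a contradiction.

\smallskip\noindent{\bf Step 2.} \emph{Choice of the potential.}
The operator $S(t)$ is compact. By Step~1 the number $s=\min\RRe\sigma(\cn)$ is a simple eigenvalue of $\cn$ and of $\cn^*$, with strictly positive eigenfunctions $\varphi$ and $\psi$. Normalize them by $(\varphi,\psi)_\Gamma=1$. Put
\[
u=\gamma\varphi,\qquad v=\gamma_*\psi,\qquad\ft=\fa-s\,(\Tr\cdot,\Tr\cdot)_\Gamma .
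\]
Then $\ft(u,\cdot)=0$ and $\ft(\cdot,v)=0$ on $V$. Define $L\colon V\times\C\to V^*\times\C$ by
\[
L(w,\alpha)=\big(\ft(w,\cdot)-\alpha\,(\varphi,\Tr\cdot)_\Gamma,\ (\Tr w,\psi)_\Gamma\big).
\]
This is a Fredholm operator of index zero. If $L(w,\alpha)=0$, then testing with $v$ gives $\alpha=0$. So $w$ is a multiple of $u$, and the second component forces $w=0$. Thus $L$ is invertible. Let $Gf$ be the first component of $L^{-1}(f,0)$. Then $G$ is a Green operator: it is real, the first identity in \eqref{green} is clear, and the second follows from $L(z,0)=(\fa(z,\cdot),0)$ for $z\in V_0$.

The set $\{u>0\}\cap\{v>0\}$ is non-empty, because $\Tr(u\wedge v)=\varphi\wedge\psi>0$. It is not equal to $\Omega$, by Lemma~\ref{mp}(b) and $\lD<0$. Hence Lemma~\ref{nodal} provides an $\va\in C_c^\infty(\Omega,\R^d)$ with $Q(\va)<0$.

\smallskip\noindent{\bf Step 3.} \emph{Perturbation of the eigenvalue.}
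Consider the system
\[
\fa_{\eps\va}(u_\eps,\cdot)=s_\eps\,(\Tr u_\eps,\Tr\cdot)_\Gamma\ \mbox{ on }V,\qquad(\Tr u_\eps,\psi)_\Gamma=1 .
\]
For $\eps=0$ it is solved by $(u,s)$, and its linearization there is $L$. By the implicit function theorem it has a solution $(u_\eps,s_\eps)$ which is analytic near $\eps=0$, and
\[
u_\eps=u-i\eps\,G\,\fp_\va(u,\cdot)+O(\eps^2).
\]
Testing the equation with $v$ gives
\[
s_\eps-s=i\eps\,\fp_\va(u_\eps,v)+\eps^2\fq_\va(u_\eps,v)=i\eps\,\fp_\va(u,v)+\eps^2Q(\va)+O(\eps^3).
\]
Since $\fp_\va(u,v)$ is real, $\RRe s_\eps<s$ for all small $\eps>0$.

On the other hand, $\varphi_\eps=\Tr u_\eps$ is an eigenfunction of $\cn(\eps\va)$ with eigenvalue $s_\eps$. So the assumed domination gives, for arbitrarily small $\eps>0$,
\[
e^{-t\RRe s_\eps}(|\varphi_\eps|,\psi)_\Gamma\le(S(t)|\varphi_\eps|,\psi)_\Gamma=e^{-ts}(|\varphi_\eps|,\psi)_\Gamma .
\]
Hence $\RRe s_\eps\ge s$ for these $\eps$. This contradiction proves the proposition and completes the proof of Theorem~\ref{main}.
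\end{proof}

\begin{remark}
The assumption $d\ge2$ is necessary. On $\Omega=(0,1)$ every admissible potential is a pure gauge, so \eqref{DI} holds as soon as $S$ is positive. For $Au=-u''-k^2u$ the off-diagonal entries of the $2\times2$ matrix $\cn$ are equal to $-k/\sin k$. So $S$ is positive for $k\in(2\pi,3\pi)$, although $\lD<0$.
\end{remark}

\section{Some consequences}

For non-resonant $\va$ put $s(\va)=\inf\RRe\sigma(\cn(\va))$. In the self-adjoint case this is the lowest magnetic Steklov eigenvalue.

\begin{cor}
\begin{enumerate}
\item[\rm(a)] Suppose $\lD>0$. Then $s(\va)\ge s(0)$ for all admissible $\va$, with equality if and only if $\va$ is a pure gauge.
\item[\rm(b)] Suppose that $C$ is symmetric, $b=c$, $\lD<0$ and $0\notin\sigma(A^D)$. Then there are $\va\in C_c^\infty(\Omega,\R^d)$ and $\delta>0$ such that $s(\eps\va)\le s(0)-\delta\eps^2$ for all small real $\eps$.
\end{enumerate}
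\end{cor}

\begin{proof}
(a) For a pure gauge, $\cn(\va)$ and $\cn$ are unitarily equivalent. Otherwise let $\cn(\va)\varphi=z\varphi$ with $\varphi\ne0$. Pairing the inequality of Theorem~\ref{strict} with the principal eigenfunction of $\cn^*$ gives $\RRe z>s(0)$. The spectrum of $\cn(\va)$ is discrete and lies in a sector, so $s(\va)>s(0)$.

(b) Let $\varphi$ be a real normalized eigenfunction of $\cn$ for $s(0)$, and let $u=\gamma\varphi$. By Lemma~\ref{mp}(b) the function $u$ takes both signs. Let $G\colon V^*\to V_0$ be the solution operator of the Dirichlet problem, which is a Green operator, and let $\va$ be given by Lemma~\ref{nodal} with $v=u$. Then $\gamma_{\eps\va}\varphi=u-i\eps\,G\,\fp_\va(u,\cdot)+O(\eps^2)$ and $\fp_\va(u,u)=0$. Therefore
\[
s(\eps\va)\le\fb_{\eps\va}(\varphi,\varphi)=\fa_{\eps\va}(\gamma_{\eps\va}\varphi,u)=s(0)+\eps^2Q(\va)+O(\eps^3).\qedhere
\]
\end{proof}

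Poisson bounds for the magnetic semigroup were obtained in \cite{EO} Corollary~7.2 for bounded $\va$, symmetric $C$, $b=c=0$ and $a_0\ge0$. We can now say precisely when such bounds hold uniformly in the potential.

\begin{cor}
Let $\kappa\in(0,1)$. Suppose that $\Omega$ is of class $C^{1+\kappa}$ and that $C$, $b$ and $c$ are H\"older continuous of order $\kappa$. Then $\lD>0$ if and only if there are $M>0$ and $\omega\in\R$ such that, for every non-resonant admissible $\va$ and every $t>0$, the operator $S_\va(t)$ has a kernel with
\[
|K_\va(t,z,w)|\le M\,t^{-(d-1)}\,e^{\omega t}\Big(1+\frac{|z-w|}t\Big)^{-d}\quad\mbox{for a.e.\ }z,w\in\Gamma .
\]
\end{cor}

\begin{proof}
Suppose $\lD>0$. For $\va=0$ the bound is \cite{EO2} Theorem~1.3, which holds under the present regularity assumptions for real coefficients whenever $0\notin\sigma(A^D)$. By Theorem~\ref{main} the operator $S_\va(t)$ is then bounded from $L_1(\Gamma)$ into $L_\infty(\Gamma)$, and its kernel satisfies $|K_\va|\le K_0$ a.e. Conversely, the bound implies condition (iv) of Theorem~\ref{main}.
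\end{proof}

\begin{thebibliography}{CGHP}

\bibitem[AC]{AC} J. Abreu and \'E. Capelato, Dirichlet-to-Neumann semigroup with respect to a general second order eigenvalue problem. arXiv:1606.03961.

\bibitem[AEG]{AEG} W. Arendt, A.F.M. ter Elst and J. Gl\"uck, Strict positivity for the principal eigenfunction of elliptic operators with various boundary conditions. arXiv:1909.12194.

\bibitem[AM]{AM} W. Arendt and R. Mazzeo, Friedlander's eigenvalue inequalities and the Dirichlet-to-Neumann semigroup. {\em Commun. Pure Appl. Anal.} {\bf 11} (2012), 2201--2212.

\bibitem[BNV]{BNV} H. Berestycki, L. Nirenberg and S.R.S. Varadhan, The principal eigenvalue and maximum principle for second-order elliptic operators in general domains. {\em Comm. Pure Appl. Math.} {\bf 47} (1994), 47--92.

\bibitem[Ber]{Ber} G. Berkolaiko, Nodal count of graph eigenfunctions via magnetic perturbation. arXiv:1110.5373.

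\bibitem[CGHP]{CGHP} T. Chakradhar, K. Gittins, G. Habib and N. Peyerimhoff, A note on the magnetic Steklov operator on functions. arXiv:2410.07462.

\bibitem[CPS]{CPS} B. Colbois, L. Provenzano and A. Savo, Isoperimetric inequalities for the magnetic Neumann and Steklov problems with Aharonov--Bohm magnetic potential. arXiv:2201.11100.

\bibitem[CdV]{CdV} Y. Colin de Verdi\`ere, Magnetic interpretation of the nodal defect on graphs. arXiv:1201.1110.

\bibitem[Dan]{Dan} D. Daners, Non-positivity of the semigroup generated by the Dirichlet-to-Neumann operator. {\em Positivity} {\bf 18} (2014), 235--256.

\bibitem[EO1]{EO} A.F.M. ter Elst and E.M. Ouhabaz, The diamagnetic inequality for the Dirichlet-to-Neumann operator. arXiv:2004.09782. Numbering refers to the version of April 2020.

\bibitem[EO2]{EO2} A.F.M. ter Elst and E.M. Ouhabaz, Commutator estimates and Poisson bounds for Dirichlet-to-Neumann operators with variable coefficients. arXiv:2404.18272.

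\bibitem[GT]{GT} D. Gilbarg and N.S. Trudinger, {\em Elliptic partial differential equations of second order}. Second edition, Springer, 1983.

\bibitem[HSU]{HSU} H. Hess, R. Schrader and D.A. Uhlenbrock, Domination of semigroups and generalization of Kato's inequality. {\em Duke Math. J.} {\bf 44} (1977), 893--904.

\bibitem[Kat]{Kat} T. Kato, {\em Perturbation theory for linear operators}. Second edition, Springer, 1980.

\bibitem[MN]{MN} P. Meyer-Nieberg, {\em Banach lattices}. Springer, 1991.

\bibitem[Ouh]{Ouh} E.M. Ouhabaz, {\em Analysis of heat equations on domains}. Princeton University Press, 2005.

\bibitem[Sim]{Sim} B. Simon, Kato's inequality and the comparison of semigroups. {\em J. Funct. Anal.} {\bf 32} (1979), 97--101.

\end{thebibliography}

\end{document}
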